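\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vh}{{\bf h}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title[Poisson spacings for a Schr\"odinger operator]
{Poisson spacing statistics for an explicit integrable Schr\"odinger operator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The Berry--Tabor conjecture predicts Poissonian spacings between the energy levels of a typical integrable quantum system. We give explicit systems for which this can be proved. The normalized eigenvalue spacings of
$-\Delta+x^2+y^2+\log^A(2+y^2)$ on $\R^2$, with $A>0$, are Poissonian if and only if $A>1$. No averaging over a family of operators is involved, and no subsequence of energies is extracted.
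\end{abstract}

\maketitle

\section{Introduction}

Let $W:\R\to\R$ be smooth, even, and nondecreasing on $[0,\infty)$. The operator
$$
H=-\partial_x^2-\partial_y^2+x^2+y^2+W(y)
$$
on $L^2(\R^2)$ is the quantization of an integrable system with two degrees of freedom. Its spectrum consists of eigenvalues $E_1\le E_2\le\cdots$. We study the spacings between them when $W$ grows more slowly than any power of $y$. There are then $(1+o(1))E^2/8$ eigenvalues below $E$, so the {\em normalized spacings}
$$
\Delta_i:=(E_{i+1}^2-E_i^2)/8
$$
have mean one. Normalized spacings are called {\em Poissonian} if, for all $l\ge1$ and $u_1,\ldots,u_l\ge0$, the proportion of indices $i$ with $\Delta_{i+1}>u_1,\ldots,\Delta_{i+l}>u_l$ tends to $\exp(-u_1-\cdots-u_l)$.

Berry and Tabor \cite{BT} conjectured in 1977 that the spacings are Poissonian for typical integrable systems with at least two degrees of freedom. Harmonic oscillators, such as the case $W=0$, are exceptions \cite{BT,Bl}. The rigorous evidence concerns correlations of low order, random models, or subsequences of energies (see the survey \cite{M1} and Section~\ref{subsec:related}). To our knowledge, it has remained open to exhibit an explicit integrable Schr\"odinger operator, or Laplacian, whose spacings are Poissonian. We solve this problem for Schr\"odinger operators.

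Let $\lambda_0<\lambda_1<\cdots$ be the eigenvalues of $-\partial_y^2+y^2+W(y)$, and write
$$
\lambda_n=2n+1+2\omega_n.
$$
The eigenvalues of $H$ are $2+2(m+n+\omega_n)$ with $m,n\ge0$, so we are led to the sequence $\omega_n$ modulo one. The normalized spacings of such a sequence are the gaps between its first $N$ fractional parts, arranged in increasing order, multiplied by $N$.

Lutsko and Technau \cite{LT} proved that the sequence $c(\log n)^A$ has Poissonian spacings modulo one if $c>0$ and $A>1$. This suggests which $W$ to try. However, $\omega_n$ contains lower order terms that are far larger than the mean spacing, so we need a theorem that does not depend on an exact formula.

We call a smooth real function $L$, defined for large $t$, {\em admissible} if $L'$ and $L''$ are eventually positive and, with $\eta:=L''/L'$,
\begin{equation}
\label{eq:admissible}
L'\to\infty,\qquad \eta\to0,\qquad
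L^{(j)}=o(L'\eta^{j/2})\quad\text{for each $j\ge3$}
\end{equation}
as $t\to\infty$. Examples are $t\log t$, the powers $t^A$ with $A>1$, and $\exp(t^B)$ with $0<B<1$.

\begin{thm}
\label{thm:sequence}
Let $L$ be admissible, and let $\omega_n$ be any real sequence with $\omega_n=L(\log n)+o(1/n)$. Then the normalized spacings of $\omega_n$ modulo one are Poissonian.
\end{thm}

To apply this we must know $\lambda_n$ to within $o(1/n)$. We call a smooth function {\em negligible} if there is $c>0$ such that the function and each of its derivatives are $O(e^{-ct})$ as $t\to\infty$. Put $\jp{y}:=1+|y|$ and
$$
w(t):=W(e^{t/2}),\qquad
\overline{w}(t):=\frac2\pi\int_0^{\pi/2}w(t+2\log\cos\theta)\,d\theta .
$$

\begin{prop}
\label{prop:eigenvalues}
Assume that
\begin{equation}
\label{eq:symbol}
W^{(j)}(y)\ll_{j,\eps}\jp{y}^{\eps-j}
\qquad\text{for all $j\ge0$ and $\eps>0$.}
\end{equation}
Then there is a smooth function $L$ such that $L(t)-\frac12\overline{w}(t+\log2)$ is negligible and
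$$
\lambda_n=2n+1+2L(\log n)+O(n^{-14/13}).
$$
If $w$ is admissible, then \eqref{eq:symbol} holds automatically and $L$ is admissible.
\end{prop}

Together these give our main result.

\begin{thm}
\label{thm:main}
If $w$ is admissible, then the normalized spacings of the eigenvalues of $H$ are Poissonian. This holds both for the eigenvalues below $E$ as $E\to\infty$, and for the eigenvalues in the single window $[2N,2N+2)$ as the integer $N$ tends to infinity.
\end{thm}

For powers of the logarithm we obtain the exact threshold.

\begin{thm}
\label{thm:example}
Let $c,A>0$. The normalized spacings of the eigenvalues of
$$
-\partial_x^2-\partial_y^2+x^2+y^2+c\log^A(2+y^2)
$$
are Poissonian if and only if $A>1$.
\end{thm}

\subsection{Some remarks on the classical system}
Berry and Tabor set harmonic oscillators apart because their energy contours in action space are straight. The proof of Proposition~\ref{prop:eigenvalues} shows that our classical Hamiltonian, in action variables and for large $I_2$, is $2I_1+2I_2+2L(\log(I_2-\frac12))$. For admissible $L$ we have $L''<L'$ eventually, so the contours are curved in this region.

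On the other hand, the curvature tends to zero if the contours are rescaled to unit size, and our proof depends on this. It does not apply to scale invariant systems such as flat tori or billiards, and it does not prove the Berry--Tabor conjecture in general.

\subsection{Related results}
\label{subsec:related}
Sarnak \cite{Sa} proved that the pair correlation is Poissonian for almost all flat two-dimensional tori. Eskin, Margulis and Mozes \cite{EMM} proved this under explicit Diophantine conditions, as did Marklof \cite{M2} for tori with flux lines. VanderKam \cite{V} treated almost all flat tori of higher dimension, for correlations of order bounded in terms of the dimension. Sinai \cite{Si} and Major \cite{Ma} obtained Poisson laws for lattice points near random curves of low regularity. If arbitrary functions of the action operators are allowed as Hamiltonians, the spectrum can simply be prescribed \cite{Cr}.

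The sequence $\alpha n^2$ modulo one is the analogue of $\omega_n$ for a boxed oscillator. Rudnick, Sarnak and Zaharescu \cite{RSZ} obtained Poissonian spacings for it along a subsequence of $N$, for certain well approximable $\alpha$. Recently Lutsko, Rome and Technau \cite{LRT} showed that, for almost all $\alpha$, the correlations of $\alpha n^d$ of any given order are Poissonian once $d$ is large enough.

The work closest to ours is \cite{LT}, which contains the case $\omega_n=c(\log n)^A$ of Theorem~\ref{thm:sequence}. We view the sequence as a superposition of nearly arithmetic progressions, one for each turn around the circle. This idea comes from the work of Marklof and Str\"ombergsson \cite{MS} on $\log n$.

\section{Proof of Theorem~\ref{thm:sequence}}

We first record some consequences of \eqref{eq:admissible}.

\begin{lem}
\label{lem:basic}
Let $L$ be admissible. Then $\eta'=o(\eta^{3/2})$ and $\eta^{-1/2}=o(t)$, and $|L^{(j)}|\le e^{o(t)}$ for all $j\ge0$. The sum of $L$ and a negligible function is admissible.
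\end{lem}
\begin{proof}
We have $\eta'=L'''/L'-\eta^2=o(\eta^{3/2})$. Hence $(\eta^{-1/2})'\to0$, and so $\eta^{-1/2}=o(t)$. Since $(\log L')'=\eta\to0$ we have $L'=e^{o(t)}$, and the bounds for the other $j$ follow. The last assertion holds because $L'\eta^{j/2}\gg t^{-j}$ for each $j\ge0$.
\end{proof}

Put $\omega(n):=L(\log n)$ for large real $n$, and let $\Phi$ be the inverse function of $\omega$. A point $\xi\in[0,1)$ is visited on the $k$-th turn around the circle exactly when $\Phi(\xi+k)$ is an integer. We will show that the translates $\Phi(\xi+k)$ behave independently modulo one.

Given a large integer $N$, put
$$
T:=\log N,\quad x_0:=L(T),\quad a:=1/L'(T),\quad
\gamma:=\eta(T)^{1/2},\quad b:=a\gamma .
$$
Then $a,b,\gamma\to0$ as $N\to\infty$, and Lemma~\ref{lem:basic} gives
\begin{equation}
\label{eq:sizes}
a,\ b,\ e^{-1/\gamma}\ \ge\ N^{-o(1)}.
\end{equation}

\subsection{Independence of the translates}
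To a first approximation $\Phi$ is an exponential near $x_0$, and the translates of an exponential are proportional to each other. Independence comes from the next term, which is a Gaussian.

\begin{lem}
\label{lem:gaussian}
Fix $j\ge0$. For $s=b(x-x_0)\in[-2,2]$ we have
$$
\Phi^{(j)}(x)=Na^je^{a(x-x_0)}G_j(s),
$$
where $G_j(s)\to e^{-s^2/2}$ in $C^\infty[-2,2]$ as $N\to\infty$.
\end{lem}
\begin{proof}
Let $|\tau|\le3$ and $t=T+\tau/\gamma$. Since $1/\gamma=o(T)$ we have $t\sim T$. Since $(\eta^{-1/2})'\to0$ we have $\eta(t)\sim\gamma^2$, and integrating $(\log L')'=\eta$ gives $L'(t)\sim L'(T)$. All of this is uniform in $\tau$. Define $q$ by
$$
b\,(L(T+\tau/\gamma)-x_0)=\tau+\gamma q(\tau).
$$
Then $q(0)=q'(0)=0$, and
$$
q^{(i)}(\tau)=\frac{L^{(i)}(t)}{L'(T)\gamma^i}\qquad(i\ge2).
$$
By \eqref{eq:admissible}, $q\to\tau^2/2$ in $C^\infty[-3,3]$. The equation $s=\tau+\gamma q(\tau)$ therefore has a solution $\tau(s)$, and $\tau(s)\to s$ in $C^\infty[-2,2]$. Now
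$$
\log\Phi(x)=T+\tau(s)/\gamma=T+a(x-x_0)-q(\tau(s)),
$$
which proves the case $j=0$. Differentiation gives $G_j=(1+\gamma\,\partial_s)^jG_0$.
\end{proof}

Let $J:=[x_0-1/b,x_0]$, and let $\KK$ be the set of integers $k$ with $[k,k+1]\subset J$. By \eqref{eq:sizes}, $|\KK|\le N^{o(1)}$. For fixed $j$, and uniformly for $x$ within distance one of $J$, Lemma~\ref{lem:gaussian} gives
\begin{equation}
\label{eq:Phi}
\Phi^{(j)}(x)\sim a^j\Phi(x),\qquad N^{1-o(1)}\le\Phi(x)\ll N .
\end{equation}
As usual, we write $e(x)=e^{2\pi ix}$.

\begin{lem}
\label{lem:independence}
Fix $r\ge1$. Let $k_1,\ldots,k_r\in\KK$ be distinct, let $\vh=(h_1,\ldots,h_r)\in\Z^r$ be nonzero, and put
$$
\Psi(\xi):=\sum_{i=1}^rh_i\Phi(\xi+k_i).
$$
Then, uniformly in the $k_i$, in $\vh$, and in intervals $I\subset[0,1]$,
$$
\int_Ie(\Psi(\xi))\,d\xi\ll N^{-1/(r+1)+o(1)}.
$$
\end{lem}
\begin{proof}
Fix $\xi\in[0,1]$ and put $s_i=b(\xi+k_i-x_0)\in[-1,0]$. By Lemma~\ref{lem:gaussian}, for $0\le j<r$,
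\begin{equation}
\label{eq:system}
(\partial_\xi-a)^j\Psi''(\xi)
=Na^2b^j\sum_{i=1}^rh_ie^{s_i/\gamma}G_2^{(j)}(s_i).
\end{equation}
In terms of divided differences,
$$
\det\bigl(G_2^{(j)}(s_i)\bigr)
=\det\bigl(G_2^{(j)}[s_1,\ldots,s_i]\bigr)\prod_{i<i'}(s_{i'}-s_i).
$$
A divided difference of order $i-1$ is bounded by the supremum of the derivative of that order. Hence the determinant on the right changes by $o(1)$, uniformly in the $s_i$, if we replace $G_2$ by $e^{-s^2/2}$. After this replacement it equals $\pm\prod_ie^{-s_i^2/2}$, because the $j$-th derivative of $e^{-s^2/2}$ is $\pm e^{-s^2/2}$ times a monic polynomial of degree $j$.

Since $|s_i-s_{i'}|\ge b$, the matrix $(G_2^{(j)}(s_i))$ has determinant $\gg b^{r(r-1)/2}$ in absolute value, and its entries are bounded. Let $|\vh|=\max|h_i|$. Cramer's rule, together with \eqref{eq:sizes} and \eqref{eq:system}, gives
$$
\max_{2\le j\le r+1}|\Psi^{(j)}(\xi)|\ge\vartheta|\vh|N,
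$$
where $\vartheta=N^{-o(1)}\le1$ does not depend on $\xi$, $\vh$ or the $k_i$.

By \eqref{eq:Phi} we also have $\Psi^{(j)}\ll|\vh|N$ for $j\le r+2$. We can thus split $[0,1]$ into $O(1/\vartheta)$ intervals, on each of which $|\Psi^{(j)}|\ge\vartheta N/2$ for one fixed $j\in\{2,\ldots,r+1\}$. Van der Corput's lemma (\cite{St}, Chapter VIII, Proposition~2) states that if $j\ge2$ and $|\Psi^{(j)}|\ge M$ on an interval, then the integral of $e(\Psi)$ over that interval is $O_j(M^{-1/j})$. Our integral is therefore $O(\vartheta^{-1}(\vartheta N)^{-1/(r+1)})$.
\end{proof}

\subsection{The correlation functions}
Let $[K_0,K_1)$ be the union of the intervals $[k,k+1)$ with $k\in\KK$, and put
$$
\NN:=\Z\cap[\Phi(K_0),\Phi(K_1))\subset[1,N].
$$
By Lemma~\ref{lem:gaussian}, $\Phi(K_1)\sim N$ and $\Phi(K_0)\ll Ne^{-1/\gamma}$. Thus $|\NN|\sim N$. For $n\in\NN$, let $\xi_n$ be the fractional part of $\omega(n)$.

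Put $\delta(x):=\Phi'(x)/N$. By \eqref{eq:Phi} we have $\delta=o(1)$ and $\delta'=o(\delta)$ on $J$. Comparing the sum with an integral, we find that
\begin{equation}
\label{eq:density}
\sum_{k\in\KK}\delta(\xi+k)=1+o(1)\qquad\text{uniformly for $\xi\in[0,1]$.}
\end{equation}
Since $\delta=o(1)$, consecutive points on one turn are much farther apart than $1/N$. Hence, for fixed $C$ and large $N$, an interval of length $C/N$ contains at most one point $\xi_n$ from each turn, and so at most $N^{o(1)}$ points in all.

\begin{lem}
\label{lem:correlations}
Let $r\ge2$, and let $F$ be a continuous function of compact support on $\R^{r-1}$. Then, as $N\to\infty$,
$$
\frac1N\sum_{\substack{n_1,\ldots,n_r\in\NN\\ \text{distinct}}}
F\bigl(N(\xi_{n_2}-\xi_{n_1}),\ldots,N(\xi_{n_r}-\xi_{n_1})\bigr)
\to\int_{\R^{r-1}}F .
$$
\end{lem}
\begin{proof}
It suffices to show that for $f_1,\ldots,f_r\in C_c^\infty(\R)$,
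\begin{equation}
\label{eq:product}
\int_\R\sum_{\substack{n_1,\ldots,n_r\in\NN\\ \text{distinct}}}
\prod_{i=1}^rf_i(N(\xi_{n_i}-\xi))\,d\xi\to\prod_{i=1}^r\int_\R f_i .
\end{equation}
Indeed, the left side is the integral of $\prod f_i(u_i)$ against a positive measure on $\R^r$, so \eqref{eq:product} implies that these measures converge vaguely to Lebesgue measure. We may then test against $f(u_1)F(u_2-u_1,\ldots,u_r-u_1)$, where $f$ is continuous of compact support and $\int f=1$.

Suppose that the $f_i$ are supported in $[-C,C]$. The points $\xi$ within $2C/N$ of $0$ or $1$ contribute $O(N^{-1+o(1)})$ to \eqref{eq:product}. For other $\xi\in[0,1]$, the indices in a nonzero term are distinct exactly when they belong to distinct turns. Hence the left side of \eqref{eq:product} is
\begin{equation}
\label{eq:turns}
\sum_{\substack{k_1,\ldots,k_r\in\KK\\ \text{distinct}}}
\int_0^1\prod_{i=1}^rS_i(\xi+k_i)\,d\xi+o(1),
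\end{equation}
where $S_i(x):=\sum_nf_i(N(\omega(n)-x))$.

For $x\in J$, only the integer $n$ nearest to $\Phi(x)$ can contribute to $S_i(x)$, and only if $|n-\Phi(x)|\ll\delta(x)$. In that case the mean value theorem and \eqref{eq:Phi} give
$$
N(\omega(n)-x)=\frac{n-\Phi(x)}{\delta(x)}+O(1/N).
$$
By Poisson summation, with $\widehat f(v)=\int f(u)e(uv)\,du$,
$$
S_i(x)=\sum_{h\in\Z}\delta(x)\widehat{f_i}(h\delta(x))\,e(h\Phi(x))+O(1/N).
$$
The $S_i$ are bounded, so the error terms contribute $O(|\KK|^r/N)=o(1)$ to \eqref{eq:turns}.

On $[k,k+1]$, the coefficient $\delta(x)\widehat{f_i}(h\delta(x))$ and its derivative are both
$$
\ll\delta(k)\,(1+|h|\delta(k))^{-2},
$$
and the sum of this bound over $h\in\Z$ is $O(1)$. We expand the product in \eqref{eq:turns}, integrate by parts, and apply Lemma~\ref{lem:independence}. The terms with $\vh\ne0$ contribute
$$
\ll|\KK|^rN^{-1/(r+1)+o(1)}=o(1).
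$$
The term $\vh=0$ is
$$
\prod_{i=1}^r\widehat{f_i}(0)\int_0^1
\sum_{\substack{k_1,\ldots,k_r\in\KK\\ \text{distinct}}}
\prod_{i=1}^r\delta(\xi+k_i)\,d\xi .
$$
Since $\delta=o(1)$, the condition that the $k_i$ be distinct can be dropped at a cost of $o(1)$. Now \eqref{eq:product} follows from \eqref{eq:density}.
\end{proof}

\subsection{Conclusion}
The passage from correlations to spacings is standard (see also \cite{KR}, Appendix~A). Choose $n\in\NN$ uniformly at random, and consider the points $N(\xi_{n'}-\xi_n)$ with $n'\in\NN\setminus\{n\}$. By Lemma~\ref{lem:correlations}, the joint factorial moments of the numbers of these points in disjoint bounded intervals converge to those of a Poisson process of intensity one. By the method of moments, the point process itself converges to this Poisson process. In particular, $\xi_n$ is a repeated point with probability $o(1)$, and the $l$ normalized spacings that follow $\xi_n$ converge to independent exponential variables. Thus the points $\xi_n$, $n\in\NN$, have Poissonian spacings.

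Inserting or deleting $o(N)$ points affects only $o(N)$ of the $l$-tuples of consecutive spacings. Moving every point by $o(1/N)$ moves every order statistic by $o(1/N)$. Neither operation changes the limit law. Now $\omega_n-\omega(n)=o(1/N)$ uniformly for all but $o(N)$ indices $n\le N$, and only $N^{o(1)}$ of the $\xi_n$ lie within $1/N$ of $0$ or $1$. So the first $N$ fractional parts of $\omega_n$ arise from the $\xi_n$ by these two operations. This proves Theorem~\ref{thm:sequence}.

\section{Proof of Proposition~\ref{prop:eigenvalues}}

We compare with the harmonic oscillator by means of a Liouville transformation. This is the classical method for equations with two turning points; see Olver \cite{O}. We give the estimates in full, since we need an error that is smaller than $1/n$.

Adding a constant to $W$ adds the same constant to $\lambda_n$ and to $\overline w$, so we may assume that $W(0)=0$. Put $V(y):=y^2+W(y)$. Throughout, $\eps>0$ is arbitrarily small and may change from line to line.

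\subsection{The action integral}
Let $S^m$ be the class of smooth functions $f$ on $\R$ such that $f^{(j)}(y)\ll_{j,\eps}\jp{y}^{m-j+\eps}$ for all $j$ and $\eps$. Thus \eqref{eq:symbol} says that $W\in S^0$. The function
$$
z(y):=y\sqrt{1+W(y)/y^2}
$$
is smooth and odd, and it satisfies $z^2=V$, $z'>0$ and $z-y\in S^{-1}$. Its inverse therefore has the form $y=z-g(z)$, with $g\in S^{-1}$ odd. Put $U(z):=2zg(z)$. From $z^2=(z-g)^2+W(z-g)$ we obtain
\begin{equation}
\label{eq:U}
U(z)-W(z)=g(z)^2+W(z-g(z))-W(z)\in S^{-2}.
\end{equation}

For $\lambda>0$ define
$$
\mu(\lambda):=\frac2\pi\int_{V\le\lambda}\sqrt{\lambda-V(y)}\,dy
=\frac2\pi\int_{-\sqrt\lambda}^{\sqrt\lambda}\sqrt{\lambda-z^2}\,(1-g'(z))\,dz .
$$
Integration by parts gives
\begin{equation}
\label{eq:action}
\mu(\lambda)=\lambda-\frac2\pi\int_0^{\pi/2}U(\sqrt\lambda\cos\theta)\,d\theta
=\lambda-\overline u(\log\lambda),
\end{equation}
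where $u(t):=U(e^{t/2})$ and the bar denotes the same average as for $w$. The function $\overline u$ and its derivatives are $O(e^{\eps t})$. Hence $\mu=\lambda+O(\lambda^\eps)$ and $\mu'=1+o(1)$. For large real $n$ we may therefore define $\Lambda(n)$ by
$$
\mu(\Lambda(n))=2n+1,
$$
and we have $\Lambda(n)\sim2n$ and $\Lambda(n+1)-\Lambda(n)\to2$. Put
$$
L(t):=\tfrac12\overline u(\log\Lambda(e^t)),
\qquad\text{so that}\qquad
\Lambda(n)=2n+1+2L(\log n).
$$

\begin{lem}
\label{lem:L}
The function $L(t)-\frac12\overline w(t+\log2)$ is negligible.
\end{lem}
\begin{proof}
If $s=\log\Lambda(e^t)$, then \eqref{eq:action} gives
$$
t=s-\log2+\log\bigl(1-e^{-s}(1+\overline u(s))\bigr).
$$
The last term is a negligible function of $s$. Inverting, we see that $s-t-\log2$ is a negligible function of $t$. As the derivatives of $\overline u$ are $O(e^{\eps t})$, it follows that $L(t)-\frac12\overline u(t+\log2)$ is negligible.

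By \eqref{eq:U}, the function $u-w$ and its derivatives are $O(e^{-t/4})$ on all of $\R$. The same then holds for $\overline u-\overline w$, because $(\cos\theta)^{-1/2}$ is integrable on $[0,\pi/2]$.
\end{proof}

\subsection{Comparison with the harmonic oscillator}

\begin{lem}
\label{lem:liouville}
Let $\lambda$ be large and $\mu=\mu(\lambda)$. There is a smooth increasing bijection $\zeta:\R\to\R$ such that
\begin{equation}
\label{eq:zeta}
\zeta'^2(\mu-\zeta^2)=\lambda-V
\end{equation}
and, uniformly in $y$,
$$
\zeta'(y)\asymp1,\qquad
\zeta''(y)\ll\lambda^{-1+\eps}\jp{y}^{-1},\qquad
\zeta'''(y)\ll\lambda^{-1+\eps}\jp{y}^{-2}.
$$
\end{lem}
\begin{proof}
We use the variable $v=z(y)/\sqrt\lambda$, and put
$$
\kappa(v):=\frac\lambda\mu\bigl(1-g'(\sqrt\lambda\,v)\bigr)>0 .
$$
With $\zeta=\sqrt\mu\,\sigma(v)$, equation \eqref{eq:zeta} becomes
\begin{equation}
\label{eq:sigma}
\sigma'^2(\sigma^2-1)=\kappa^2(v^2-1).
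\end{equation}
For $v\ge0$ define
$$
P_\kappa(v):=(v-1)\left(\int_0^1\sqrt{t(2+t(v-1))}\;\kappa(1+t(v-1))\,dt\right)^{2/3},
$$
and let $P_1$ be the same function with $\kappa$ replaced by $1$. Then $P_\kappa$ is smooth, and
$$
|P_\kappa(v)|^{3/2}=\left|\int_1^v\sqrt{|t^2-1|}\,\kappa(t)\,dt\right|.
$$
It follows that $P_\kappa'>0$ and $\frac94P_\kappa P_\kappa'^2=\kappa^2(v^2-1)$. The definition of $\mu$ gives $|P_\kappa(0)|^{3/2}=\pi/4$, so $P_\kappa(0)=P_1(0)$. Hence
$$
\sigma:=P_1^{-1}\circ P_\kappa
$$
is a smooth solution of \eqref{eq:sigma} on $[0,\infty)$ with $\sigma(0)=0$ and $\sigma'>0$. We extend it to an odd function. The extension is smooth at the origin, since $\kappa$ is even and $\int_0^\sigma\sqrt{1-t^2}\,dt=\int_0^v\sqrt{1-t^2}\,\kappa(t)\,dt$ there. It remains to prove the estimates for $v\ge0$. Write $\beta=\lambda^{-1+\eps}$.

{\em The range $v\ge1/2$:}
Here $(\kappa-1)^{(j)}\ll\beta v^{-j}$, because $g\in S^{-1}$ and $\lambda/\mu=1+O(\beta)$. We differentiate under the integral defining $P_\kappa$ and use $t/(1+t(v-1))\le1/v$. This gives $P_\kappa=(1+\rho)P_1$ with $\rho^{(j)}\ll\beta v^{-j}$. For $v\ge1/4$ we have $P_1'\asymp v^{1/3}$ and $P_1^{(j)}\ll v^{4/3-j}$. Differentiating the identity
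$$
\sigma-v=\rho P_1\int_0^1(P_1^{-1})'\bigl((1+t\rho)P_1\bigr)\,dt,
$$
we obtain $(\sigma-v)^{(j)}\ll\beta v^{1-j}$ for $j\le3$. In this range $y\asymp\sqrt\lambda\,v$, and so $(z-y)^{(j)}\ll\beta y^{1-j}$. The chain rule now gives the required bounds for $\zeta=\sqrt\mu\,\sigma(z(y)/\sqrt\lambda)$.

{\em The range $0\le v\le1/2$:}
Here $y^2\le V\le\lambda/4$ and $\zeta\le\sqrt\mu\,\sigma(1/2)$, so $\mu-\zeta^2\asymp\lambda$. By \eqref{eq:zeta},
$$
\int_0^\zeta\sqrt{\mu-t^2}\,dt=\int_0^y\sqrt{\lambda-t^2-W(t)}\,dt .
$$
The integrands are $\asymp\lambda^{1/2}$ and differ by $O(\lambda^{-1/2+\eps})$. Therefore $\zeta-y\ll\lambda^{-1/2+\eps}$. Rewrite \eqref{eq:zeta} as
\begin{equation}
\label{eq:inner}
\zeta'^2=1+\frac{D}{\mu-\zeta^2},\qquad D:=\lambda-\mu-W+\zeta^2-y^2 .
\end{equation}
Since $D\ll\lambda^\eps$, we have $\zeta'=1+O(\beta)$. Next, as $\jp{y}\ll\lambda^{1/2}$,
$$
D'=-W'+2(\zeta-y)\zeta'+2y(\zeta'-1)\ll\lambda^\eps\jp{y}^{-1},
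$$
and differentiating \eqref{eq:inner} gives $\zeta''\ll\beta\jp{y}^{-1}$. Finally,
$$
D''=-W''+2(\zeta'^2-1)+2\zeta\zeta''\ll\lambda^\eps\jp{y}^{-2},
$$
and differentiating \eqref{eq:inner} once more gives $\zeta'''\ll\beta\jp{y}^{-2}$.
\end{proof}

\begin{lem}
\label{lem:quantization}
We have $\lambda_n=\Lambda(n)+O(n^{-13/12+\eps})$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:liouville} with $\lambda=\Lambda(n)$, so that $\mu=2n+1$. Let $\psi_n$ be the $n$-th Hermite function, normalized in $L^2$. It satisfies $\psi_n''(\zeta)=(\zeta^2-\mu)\psi_n(\zeta)$, it has exactly $n$ zeros, and $\|\psi_n\|_\infty\ll n^{-1/12}$ (see \cite{Sz}, \S8.91). Put
$$
\psi:=\zeta'^{-1/2}\,\psi_n\circ\zeta,\qquad
Q:=\zeta'^{1/2}\,(\zeta'^{-1/2})''.
$$
A direct calculation using \eqref{eq:zeta} shows that
\begin{equation}
\label{eq:exact}
(-\partial_y^2+V+Q)\psi=\Lambda(n)\psi .
\end{equation}
By Lemma~\ref{lem:liouville} we have $\|\psi\|_2\asymp1$ and $Q\ll n^{-1+\eps}\jp{y}^{-2}$.

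Since $\psi$ has $n$ zeros, Sturm's oscillation theorem shows that $\Lambda(n)$ is the eigenvalue of index $n$ of $-\partial_y^2+V+Q$. The min-max principle then gives
\begin{equation}
\label{eq:crude}
|\lambda_n-\Lambda(n)|\le\|Q\|_\infty=o(1).
\end{equation}
On the other hand, \eqref{eq:exact} implies that
$$
\|(-\partial_y^2+V-\Lambda(n))\psi\|_2\le\|Q\|_2\|\psi\|_\infty\ll n^{-13/12+\eps}.
$$
So some eigenvalue $\lambda_m$ lies within $O(n^{-13/12+\eps})$ of $\Lambda(n)$. Since \eqref{eq:crude} holds for all large indices and $\Lambda(n+1)-\Lambda(n)\to2$, we must have $m=n$.
\end{proof}

As $13/12>14/13$, Lemmas~\ref{lem:L} and~\ref{lem:quantization} prove the first assertion of Proposition~\ref{prop:eigenvalues}.

\subsection{Admissibility}

\begin{lem}
\label{lem:average}
Let $M$ be a positive smooth function with $(\log M)'\to0$. Let $f$ be continuous on $\R$ and bounded on $(-\infty,0]$. If $f/M\to c$ as $t\to\infty$, then $\overline f/M\to c$.
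\end{lem}
\begin{proof}
For fixed $s\ge0$ we have $f(t-s)/M(t)\to c$. Choose $t_1$ such that $|(\log M)'|\le1/4$ on $[t_1,\infty)$. Treating the cases $t-s\ge t_1$ and $t-s<t_1$ separately, we see that $f(t-s)/M(t)\ll e^{s/4}$ for all $t\ge t_1$ and $s\ge0$. With $s=-2\log\cos\theta$ this bound is $(\cos\theta)^{-1/2}$, so dominated convergence applies.
\end{proof}

Now suppose that $w$ is admissible, and let $\eta=w''/w'$. Lemma~\ref{lem:basic} shows that $(y\partial_y)^jW\ll y^\eps$ for large $y$, which gives \eqref{eq:symbol}. It also shows that each of the functions $w'\eta^{j/2}$, $j\ge0$, has logarithmic derivative tending to zero. Averaging commutes with differentiation, so Lemma~\ref{lem:average} gives
$$
\overline w{}'\sim w',\qquad \overline w{}''\sim w'',\qquad
\overline w{}^{(j)}=o(w'\eta^{j/2})\quad(j\ge3).
$$
Thus $\overline w$ is admissible. By Lemmas~\ref{lem:basic} and~\ref{lem:L}, so is $L$. This completes the proof of Proposition~\ref{prop:eigenvalues}.

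\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

By separation of variables, the eigenvalues of $H$, with multiplicity, are the numbers
$$
2+2(m+n+\omega_n),\qquad m,n\ge0 .
$$
Let $N$ be a large integer. If $n+\omega_n<N$, exactly one value of $m$ gives an eigenvalue in $[2N,2N+2)$, and this eigenvalue is $2N+2\{\omega_n\}$. If $n+\omega_n\ge N$, there is no such $m$.

The sequence $n+\omega_n=(\lambda_n-1)/2$ is increasing, and $\omega_n=o(n)$ by Proposition~\ref{prop:eigenvalues}. Hence the eigenvalues in the window are
\begin{equation}
\label{eq:window}
2N+2\{\omega_n\},\qquad 0\le n<N',
\end{equation}
for some $N'\sim N$. Summing over $N$ gives the count $(1+o(1))E^2/8$ stated in the introduction. Inside the window,
$$
\Delta_i=(N+O(1))\,\frac{E_{i+1}-E_i}{2}.
$$
Up to a factor $1+o(1)$, the $\Delta_i$ are therefore the normalized spacings of the first $N'$ terms of $\omega_n$ modulo one. So far we have only used \eqref{eq:symbol}.

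If $w$ is admissible, Proposition~\ref{prop:eigenvalues} gives $\omega_n=L(\log n)+o(1/n)$ with $L$ admissible. By Theorem~\ref{thm:sequence}, the spacings in the window are Poissonian as $N\to\infty$.

For the eigenvalues below $E$, we average over the complete windows. The last incomplete window, together with the $l$-tuples of spacings that are not contained in a single window, accounts for only $O_l(E)=o(E^2)$ indices. This proves Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:example}}

The function $W(y)=c\log^A(2+y^2)$ is smooth, even and increasing on $[0,\infty)$. It satisfies \eqref{eq:symbol}, and $w(t)-ct^A$ is negligible.

\subsection{The case $A>1$}
Here $ct^A$ is admissible. By Lemma~\ref{lem:basic} so is $w$, and Theorem~\ref{thm:main} applies.

\subsection{The case $A\le1$}
Proposition~\ref{prop:eigenvalues} and Lemma~\ref{lem:average} give $\omega_n=L(\log n)+o(1/n)$, where $L'(t)\sim\frac12cAt^{A-1}$. We use the description \eqref{eq:window} of the spectrum.

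If $A=1$, then $\omega_{n+1}-\omega_n\sim c/(2n)$. As $n$ runs from $e^{-3/c}N'$ to $N'-1$, the sequence $\omega_n$ increases by $3/2+o(1)$, in steps of size $O(1/N)$. It thus goes once around the circle, and every gap is $O(1/N)$. The normalized spacings inside the windows are therefore bounded, so they are not Poissonian.

If $A<1$, fix $\eps>0$. The points $\omega_n$ with $\eps N\le n<N'$ lie on an arc of length $o(1)$. For fixed $u>0$, at most $\eps N+o(N)$ normalized spacings in the window can then exceed $u$. Hence the normalized spacings tend to zero in distribution, and again they are not Poissonian.

\end{document}
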